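# A Short Proof of the Support Recovery Thresholds for Structured Sparse Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Tánczos gave necessary and sufficient signal strengths for recovering intervals, stars and submatrices from noisy linear measurements. We give a short, self-contained proof of these bounds. One stopping rule removes false alarms and partially occupied bins from the analysis of the search, and each lower bound follows from a single randomized two-point comparison. The sufficient conditions are obtained with the original constants or better, under weaker sparsity assumptions. One entry of the original result, the non-adaptive bound for submatrices, is false, and we prove its sharp replacement. The argument also closes the adaptive gap left open for sparse submatrices.

## 1 Introduction

A linear measurement can pool many coordinates of a signal, and an adaptive design can stop spending energy on regions that look empty. When the support has a known shape, the two effects reinforce each other. Castro and Tánczos [1] determined how weak such a signal can be while its support remains recoverable. Their main result is Table 1 of [1], made precise by the propositions in Section 3 of that paper.

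**Contributions.** We reprove this result. The classes are:

- **$s$-sets:** all $s$-element subsets of $\{1,\dots,n\}$.
- **Unions of $s$-intervals:** $k$ disjoint runs of $s$ consecutive coordinates.
- **Unions of $s$-stars:** $k$ edge-disjoint stars with $s$ edges each. The coordinates are the $n=\binom p2$ edges of a complete graph.
- **Submatrices:** products of $s_r$ rows and $s_c$ columns of an $n_r\times n_c$ array. Here $n=n_rn_c$, $s=s_rs_c$ and $s_r\ge s_c$.

**Table 1.** Order of $\mu^2m$, the squared signal magnitude times the energy budget, at a fixed small error level.

| | Non-adaptive (necessary) | Adaptive (necessary) | Adaptive (sufficient) |
|---|---|---|---|
| $s$-sets | $n\log n$ | $n\log s$ | $n\log s$ |
| $k$ intervals | $\frac n{s^2}\log\frac n{ks}$ | $\frac n{s^2}\log ks$ | $\frac n{s^2}\log ks$ |
| $k\le s/2$ stars | $n\log\frac{\sqrt n}{ks}$ | $\frac n{s^2}\log ks$ | $\frac n{s^2}\log ks$ |
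| Square submatrices of a square array | $\frac ns\log\frac ns$ | $n/s^{3/2}$ | $n/s^{3/2}$ |

The table describes sparse signals, and the propositions below give the exact statements. The first three rows are those of [1]. As there, their adaptive lower bounds allow supports with one element, interval or star fewer. Our procedures handle these supports too.

In [1] the last row reads $\frac n{\sqrt s}\log\frac ns$, $\frac n{s^2}\log s$ and $\frac n{s^{3/2}}\log s$. We disprove the first of these entries in Remark 1 and improve the other two.

The proof is simpler in three places.

1. *The search.* We discard regions in parallel and stop as soon as the inactive ones might no longer make up most of what remains. The total cost is then at most twice the cost of the inactive regions, and the output is always small. There is no false-alarm level to tune, no expected output size to estimate, and no separate treatment of partial overlaps or ties.
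2. *The adaptive lower bounds.* In [1] the estimator is rounded and the problem is reduced to a theorem of Castro [2]. We ask whether one random coordinate belongs to the estimate. This proves the quoted theorem and its structured versions together in a few lines.
3. *The non-adaptive lower bounds.* One symmetry argument replaces four constructions.

Only textbook martingale and information inequalities are used without proof. Section 4 of [1], on the separate question of the number of measurements, is not treated here.

**Related work.** The division into search and refinement, and the use of bins, vertex neighbourhoods and columns as measurement supports, come from [1]. See also [3, 4]. The test in Lemma 2 is Wald's [5], used as in [1, 6]. For its analysis [1] relies on a limit theorem from [6], which we replace by the short estimate in Lemma 1. Repeated discarding is the idea behind distilled sensing [7] and sequential thresholding [8]. What we add to it is the stopping rule and the resulting cost bound.

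Comparing neighbouring sparsity levels through the Kullback–Leibler divergence is due to Castro [2]. Proposition 7 develops the operator-norm argument of [9, 4, 1], with the mean signal replacing zero as the reference.

Section 2 fixes the model, Section 3 contains the proofs, and Section 4 concludes. The appendix compares constants with those of [1].

## 2 Problem Setting

The signal is $x=\mu\mathbf 1_S$, where $\mu>0$ is known and $S$ is an unknown member of a class $\mathcal C$. We observe
$$Y_j=\langle A_j,x\rangle+W_j,\qquad j=1,2,\dots,$$
with independent standard normal noise $W_j$. An adaptive procedure chooses $A_j$ using earlier observations and independent randomness. A non-adaptive one chooses all the $A_j$ in advance. The budget is
$$\max_{S\in\mathcal C}\ \mathbb E_S\sum_j\|A_j\|^2\le m. \tag{1}$$
We call $\mu^2\sum_j\|A_j\|^2$ the *cost*, so (1) says that the expected cost is at most $\mu^2m$.

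### 2.1 Inference Goals

For $\varepsilon\in(0,1]$ we seek an estimator with
$$\max_{S\in\mathcal C}\ \mathbb E_S|\hat S\triangle S|\le\varepsilon. \tag{2}$$
We say that *recovery is possible* if some adaptive procedure satisfies (1) and (2). Two of the lower bounds need only the weaker requirement
$$\max_{S\in\mathcal C}\ \mathbb P_S(\hat S\ne S)\le\varepsilon. \tag{3}$$

## 3 Signal strength

### 3.1 Procedures

A *probe* is a set $P$ of coordinates. Given a baseline $c\ge0$ and a gap $\Delta>0$, call $P$ *light* if $|P\cap S|\le c$ and *heavy* if $|P\cap S|\ge c+\Delta$. A probe may be neither. Except for stars we take $c=0$, and for singletons we always take $c=0$, $\Delta=1$.

Fix a small $h>0$. One *step* on $P$ measures with $A=\sqrt h\,\mathbf 1_P/(\mu\Delta)$, at cost $h|P|/\Delta^2$, and records $\sqrt h\,Y-h(c/\Delta+1/2)$. The sum of the first $j$ records is the random walk
$$X_j=\gamma hj+\sqrt h\,(W_1+\dots+W_j),\qquad \gamma=\frac{|P\cap S|-c}{\Delta}-\frac12 .$$
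Light probes have $\gamma\le-\frac12$ and heavy probes have $\gamma\ge\frac12$. We give each probe its own infinite noise sequence, so the walks are independent. Throughout, $o(1)$ refers to $h\to0$ with the other parameters fixed.

**Lemma 1.** *Let $L>0$ and $\tau=\inf\{j:X_j\le-L\}$. If $\gamma\ge\frac12$, then $\mathbb P(\tau<\infty)\le e^{-L}$. If $\gamma\le-\frac12$, then $h\,\mathbb E\tau\le2L+o(1)$.*

*Proof.* The walk is increasing in $\gamma$, so we may take $\gamma=\pm\frac12$. For $\gamma=\frac12$, the process $e^{-X_j}$ is a martingale of mean one, and the maximal inequality gives the claim.

For $\gamma=-\frac12$, put $\sigma=\min(\tau,r)$ and $t=h\,\mathbb E\sigma$, where $r\ge1$ is an integer. Wald's identity gives $\mathbb EX_\sigma=-t/2$ and $\mathbb EW_\sigma^4\le\mathbb E\sum_{j\le\sigma}W_j^4=3t/h$. Since $X_\sigma\ge-L-h/2-\sqrt h\,|W_\sigma|$,
$$t\le2L+h+2(3ht)^{1/4}\le 2L+h+2(3h)^{1/4}(1+t).$$
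Thus $t\le2L+o(1)$ uniformly in $r$. Let $r\to\infty$. ∎

The first use of these walks is the classical one.

**Lemma 2 (classifying).** *Consider $N$ probes of size $w$, each light or heavy, with at most $K$ heavy, where $K\ge1$. For $\delta\in(0,1]$ they can be classified with at most $\delta$ expected mistakes, at expected cost at most*
$$\frac{2Nw}{\Delta^2}\log\frac{3K}\delta .$$

*Proof.* We may assume $K\le N$. Run each walk until it leaves $(-L,U)$, where $L=\log(2K/\delta)$ and $U=\log(2N/\delta)$. Declare the probe heavy if it exits upwards. By Lemma 1, applied to $X$ and $-X$, the expected number of mistakes is at most $Ke^{-L}+Ne^{-U}=\delta$. The expected cost is at most
$$\frac{2w}{\Delta^2}\Big(N\log\frac{2K}\delta+K\log\frac NK\Big)+o(1). \tag{4}$$
Finally, $K\log(N/K)\le N/e<N\log\frac32$. ∎

Applying (4) to the $n$ singletons settles the unstructured case.

**Proposition 1.** *For sets of at most $s$ elements, recovery is possible if*
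$$\mu^2m>2n\log\frac{2s}\varepsilon+2s\log\frac ns .$$

For the structured classes we first *screen*. Take probes of total size $V=\sum|P|$, and suppose that those which are not light have total size at most $v$.

> While the surviving probes have total size greater than $2v$, take one step on each of them and discard those whose walk is at or below $-L$.

**Lemma 3 (screening).** *Screening leaves probes of total size at most $2v$, at expected cost at most $4VL/\Delta^2+o(1)$. Any given $r$ heavy probes are all discarded with probability at most $e^{-rL}$.*

*Proof.* In every round, light probes make up at least half of the surviving size, and so incur at least half of the cost. By Lemma 1 their total expected cost is at most $2VL/\Delta^2+o(1)$. In particular the loop ends almost surely. The last claim follows from Lemma 1 and independence. ∎

Intervals and stars are now handled by one procedure. Suppose that $|S|\le ks$ and that each probe is assigned a set of coordinates, its *window*, with two properties:

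- every element of $S$ lies in the window of a heavy probe;
- the windows of the survivors always cover at most $q$ coordinates.

Screen with $L=\log(2ks/\varepsilon)$. In expectation the surviving windows miss at most $kse^{-L}=\varepsilon/2$ elements of $S$. Classify the singletons in these windows with $\delta=\varepsilon/2$, and return those declared heavy. Then (2) holds, and the expected cost is at most
$$\frac{4V}{\Delta^2}\log\frac{2ks}\varepsilon+2q\log\frac{6ks}\varepsilon+o(1). \tag{5}$$

#### 3.1.1 Unions of $s$-intervals

The probes are consecutive bins of length $s$, the last possibly shorter. Take $V=n$ and $\Delta=s/2$. A window is a bin extended by $\lfloor s/2\rfloor$ on each side.

Each interval meets at most two bins, so we may take $v=2ks$. One of these bins contains at least half of the interval. That bin is heavy, and its window contains the whole interval. At most $4k$ bins survive, so (5) applies with $q=8ks$.

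**Proposition 2.** *For unions of at most $k$ $s$-intervals, recovery is possible if*
$$\mu^2m>\frac{16n}{s^2}\log\frac{2ks}\varepsilon+16ks\log\frac{6ks}\varepsilon .$$

#### 3.1.2 Unions of $s$-stars

For each vertex, use its $p-1$ incident edges as both probe and window. Take $V=2n$, $c=k$ and $\Delta=s-k$. Centres of stars are heavy. Every other vertex meets at most one edge of each star, so it is light. Hence (5) applies with $v=k(p-1)$ and $q=2v$.

**Proposition 3.** *For unions of at most $k$ $s$-stars, with $k<s$, recovery is possible if*
$$\mu^2m>\frac{8n}{(s-k)^2}\log\frac{2ks}\varepsilon+4k(p-1)\log\frac{6ks}\varepsilon .$$

#### 3.1.3 $s_r,s_c$-submatrices

Use the columns as probes, with $\Delta=s_r$. Each is light or heavy. We return $\emptyset$ whenever the steps below fail to produce an $s_r\times s_c$ submatrix, so that always $|\hat S\triangle S|\le2s$.

*First procedure.* Put $\delta=\varepsilon/(8s)$ and $\ell=\log(8s/\varepsilon)$, so that $\log(3s/\delta)\le2\ell$. Screen with $v=s_cn_r$ and $L=1/s_c$, then classify the at most $2s_c$ survivors. One such attempt has expected cost at most $4n/(s_cs_r^2)+8n_r\ell+o(1)$. It declares some column heavy with probability at least $1-e^{-1}-\delta>\frac12$.

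Repeat with fresh measurements until this happens, and select one such column. The expected number of attempts is at most two, so the selected column is light with probability at most $2\delta$.

Classify the entries of that column to find the rows of $S$. Then classify the entries of one of these rows to find the columns. These two steps cost at most $4(n_r+n_c)\ell$ in expectation. The total failure probability is at most $4\delta$, which gives (2).

*Second procedure.* This is not needed for Table 1, but covers the denser regime also considered in [1]. Put $\delta=\varepsilon/(5s)$ and $\ell=\log(4s/\varepsilon)$, so again $\log(3s/\delta)\le2\ell$. Classify all columns, at expected cost at most $4n\ell/s_r^2$. Then classify the rows restricted to the selected columns, with $\Delta=s_c$.

If the columns are correct, the second step has expected cost at most $C=4n_r\ell/s_c$. Abort it before its cost exceeds $C/\delta$. Its unconditional expected cost is then at most $C+\delta\cdot C/\delta=2C$. With correct columns, Markov's inequality bounds the probability of aborting by $\delta$. The expected loss is therefore at most $2s\cdot2\delta+s\delta=\varepsilon$.

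Adding up the costs of each procedure gives the following.

**Proposition 4.** *For $s_r,s_c$-submatrices, recovery is possible if $\mu^2m$ exceeds either of*
$$\frac{8n}{s_cs_r^2}+24\max(n_r,n_c)\log\frac{8s}\varepsilon,\qquad\quad \Big(\frac{4n}{s_r^2}+\frac{8n_r}{s_c}\Big)\log\frac{4s}\varepsilon .$$

### 3.2 Lower bounds

The rule for choosing $A_j$ from the past is the same under every signal. The chain rule for the Kullback–Leibler divergence therefore gives, for any signals $x,x'$,
$$\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})=\frac12\,\mathbb E_x\sum_j\langle A_j,x-x'\rangle^2. \tag{6}$$
For infinitely many measurements, this is the increasing limit of the identity for finite initial segments. If $x-x'=\pm\mu\mathbf 1_B$, then Cauchy–Schwarz yields
$$\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})\le\frac{\mu^2|B|}2\sum_{i\in B}g_i,\qquad g_i=\mathbb E_x\sum_jA_{j,i}^2. \tag{7}$$
When $x=\mu\mathbf 1_S$ with $S\in\mathcal C$, we have $\sum_ig_i\le m$.

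We use three standard inequalities. For probability measures $\mathbb P,\mathbb Q$ with $D=\mathrm{KL}(\mathbb P\|\mathbb Q)$, an event $F$ and $\theta\ge0$,
$$D\ge\theta\,\mathbb P(F)-\log\big(1+(e^\theta-1)\mathbb Q(F)\big), \tag{8}$$
$$\mathbb P(F)+\mathbb Q(F^c)\ge\tfrac12e^{-D}, \tag{9}$$
$$D\ge2\big(\mathbb P(F)-\mathbb Q(F)\big)^2. \tag{10}$$
The first is the Gibbs variational inequality for the function $\theta\mathbf 1_F$. The others are the Bretagnolle–Huber and Pinsker inequalities [10, Lemmas 2.6 and 2.5].

Below, $\mathbb P$ and $\mathbb Q$ are joint laws of some random choices and the data. The choices have the same law under both, so $D$ is the average of (6) over them.

#### 3.2.1 Non-Adaptive Sensing

**Proposition 5.** *Suppose a subclass of $\mathcal C$ is invariant under a transitive group $G$ of coordinate permutations. Suppose it contains $M\ge2$ distinct sets $T\cup B_1,\dots,T\cup B_M$, where each $B_u$ has size $w$ and is disjoint from $T$. If a non-adaptive procedure satisfies (1) and (3), then*
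$$\mu^2m\ge(1-2\varepsilon)\frac n{w^2}\log(M-1).$$

*Proof.* Draw $\pi\in G$ and $u\in\{1,\dots,M\}$ uniformly and independently. Generate the data from the support $\pi(T\cup B_u)$ under $\mathbb P$, and from $\pi(T)$ under $\mathbb Q$. The $g_i$ do not depend on the signal, and each coordinate lies in $\pi(B_u)$ with probability $w/n$. So (7) gives $D\le\mu^2w^2m/(2n)$.

Let $F=\{\hat S=\pi(T\cup B_u)\}$. Then $\mathbb P(F)\ge1-\varepsilon$. Under $\mathbb Q$ the index $u$ is independent of $\pi$ and the data, so $\mathbb Q(F)\le1/M$. Taking $\theta=\log(M-1)$ in (8) and using $M\ge2\sqrt{M-1}$,
$$D\ge(1-\varepsilon)\theta-\log\frac{2(M-1)}M\ge\Big(\frac12-\varepsilon\Big)\theta.\qquad∎$$

To apply this, remove one piece from a support and count the ways to replace it.

| Class | $G$ | Piece | $w$ | $M$ |
|---|---|---|---|---|
| $s$-sets | all permutations | element | $1$ | $n-s+1$ |
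| $k$ intervals, $s\mid n$ (unions of $k$ bins) | permutations mapping bins to bins | bin | $s$ | $n/s-k+1$ |
| $k$ stars | vertex permutations | edge | $1$ | $p-ks$ |
| Submatrices | row and column permutations | row | $s_c$ | $n_r-s_r+1$ |
| Submatrices | row and column permutations | column | $s_r$ | $n_c-s_c+1$ |

For stars, the remaining $ks-1$ edges leave at least $p-ks$ edges free at the affected centre. This proves the first column of Table 1. It also gives Propositions 7–9 of [1], with the bounds on $\mu^2m$ improved by factors of at least $4$, $4$ and $2$.

**Remark 1.** For square submatrices, Table 1 and Proposition 10 of [1] claim that $\mu^2m$ must be at least of order $(n/\sqrt s)\log(n/s)$. This is false.

Measure each of the $2\sqrt n$ rows and columns once, with amplitude $\sqrt{m/(2n)}$, and threshold at half the active mean. The probability of any mistake is at most $\sqrt n\exp(-\mu^2ms/(16n))$. Returning $\emptyset$ when the result has the wrong size, we obtain (2) as soon as
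$$\mu^2m\ge\frac{16n}s\log\frac{2s\sqrt n}\varepsilon .$$
For $s=\sqrt n$ and $\varepsilon=1/n$ this is $O(\sqrt n\log n)$, whereas the claimed necessary order is $n^{3/4}\log n$. The proof in [1] drops a factor $s_c$, the size of the exchanged row, from the divergence. The same design shows that our entry has the right order when $s\le n^\beta$ for a fixed $\beta<1$.

#### 3.2.2 Adaptive Sensing

**Sets, intervals and stars**

**Proposition 6.** *Take $N$ disjoint blocks of size $w$, and let $1\le k\le N$. Suppose $\mathcal C$ contains every union of $k$ or $k-1$ blocks. If recovery is possible, then*
$$\mu^2m\ge\frac{2(N-k+1)}w\Big(\log\frac{kw}{2\varepsilon}+\log\frac{N-k+1}{N+1}\Big).$$

*Proof.* Put $N'=N-k+1$. Choose uniformly a union $T$ of $k-1$ blocks, then one of the $N'$ other blocks $B$, then a coordinate $i\in B$. Generate the data from $T$ under $\mathbb P$, and from $T\cup B$ under $\mathbb Q$. For fixed $T$ the possible blocks $B$ are disjoint, so averaging (7) gives $D\le\mu^2wm/(2N')$.

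Under $\mathbb P$, given $T$ and the data, $i$ is uniform on $N'w$ coordinates outside the support. Under $\mathbb Q$, given $T\cup B$ and the data, $i$ is uniform on the $kw$ coordinates of the support. Hence (9) and (2) give
$$\tfrac12e^{-D}\le\mathbb P(i\in\hat S)+\mathbb Q(i\notin\hat S)\le\frac\varepsilon{N'w}+\frac\varepsilon{kw}=\frac{\varepsilon(N+1)}{kwN'}.$$
Take logarithms. ∎

For $s$-sets, use singletons and $k=s$. For intervals, use $N=\lfloor n/s\rfloor$ bins of size $s$. For stars, use any packing by edge-disjoint $s$-stars. Removing stars greedily until all degrees are below $s$ leaves at most $p(s-1)/2$ edges, so one can take $N\ge p(p-s)/(2s)$.

These choices give Propositions 11, 13 and 15 of [1]. Its Propositions 16 and 18 follow by taking as blocks the edges at one vertex, or the columns within $s_r$ fixed rows. Wherever [1] has $8\varepsilon$, we obtain $2\varepsilon$.

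**Submatrices**

The next bound needs no enlargement of the class.

**Proposition 7.** *Let $S$ be uniform on $M$ members of $\mathcal C$, and let $\lambda$ be the largest eigenvalue of the covariance matrix $\Sigma$ of $\mathbf 1_S$. Suppose $\rho=1-\varepsilon-1/M>0$. If a procedure satisfies (1) and (3), then $\mu^2m\ge\rho^3/(2\lambda)$. In particular, for the class of all $s_r,s_c$-submatrices,*
$$\mu^2m\ge\frac{\rho^3\,n}{2s_cs_r^2}.$$

*Proof.* Abort the procedure before its energy exceeds $2m/\rho$. By Markov's inequality this adds at most $\rho/2$ to its error probability. Generate the data from the mean signal $\mu\,\mathbb E\mathbf 1_S$ under $\mathbb P$, and from $\mu\mathbf 1_S$ under $\mathbb Q$. Under $\mathbb P$ the data are independent of $S$, so (6) gives
$$D=\frac{\mu^2}2\,\mathbb E_{\mathbb P}\sum_jA_j^\top\Sigma A_j\le\frac{\mu^2\lambda m}\rho .$$
Also $\mathbb P(\hat S=S)\le1/M$ and $\mathbb Q(\hat S=S)\ge1/M+\rho/2$. Thus (10) gives $D\ge\rho^2/2$, proving the first claim.

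For a uniform submatrix, $\mathbf 1_S=\mathbf 1_I\otimes\mathbf 1_J$ with $I$ and $J$ independent. The matrix $\mathbb E\,\mathbf 1_I\mathbf 1_I^\top$ has diagonal $s_r/n_r$ and a constant non-negative off-diagonal entry. Its eigenvalue is $s_r^2/n_r$ on constant vectors, and at most $s_r/n_r$ on their orthogonal complement. The same holds for $J$, with $s_c$ and $n_c$.

The second moment matrix of $\mathbf 1_S$ is the tensor product of these two matrices, and centring removes its eigenvalue on constant vectors. Therefore $\lambda\le\max(s_r^2s_c,\,s_rs_c^2)/n=s_r^2s_c/n$. ∎

For square submatrices this bound has order $n/s^{3/2}$. It implies the entry $(n/s^2)\log s$ of [1], since $\log s\le\sqrt s$. Moreover, if $\min(n_r,n_c)\ge s_cs_r^2\log(8s/\varepsilon)$, Proposition 4 shows that $\mu^2m>32n/(s_cs_r^2)$ suffices. The two bounds then match up to a constant whenever $\rho$ is bounded away from zero. This completes the proof of Table 1.

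**Remark 2.** For $M$ disjoint supports of size $s$ we have $\lambda\le s/M$, so $\mu^2m\ge\rho^3M/(2s)$. This is the bound of Propositions 12, 14 and 17 of [1], with $\rho^3$ in place of $(1-\varepsilon)^2$. Some change to that factor is needed, because a class with one member requires no measurements. The argument in [1] also applies (1) to the empty support, which lies outside those classes.

## 4 Final remarks

All entries of the main table of [1], with the one correction above, follow from one random walk estimate, one stopping rule and three two-point comparisons. For sparse submatrices, under the expected energy constraint (1), the adaptive threshold is $\mu\asymp\sqrt{n/(s_cs_r^2m)}$, with no logarithmic factor. We have not determined the threshold for submatrices of arbitrary dimensions.

## Appendix A: Comparison of constants

We check that each sufficient condition in Section 3.1 of [1] implies ours. Its Proposition 1 has $\log(2n/\varepsilon)$ where ours has the smaller $\log(n/s)$. The other conditions have the form $\mu^2m\ge\kappa R\ell$:

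| In [1] | Hypothesis | $R$ | $\ell$ | $\kappa$ |
|---|---|---|---|---|
| Prop. 2 | $n\ge ks^3\log4n$ | $n/s^2$ | $\log(2\sqrt2\,ks/\varepsilon)$ | $30$ |
| Prop. 4 (contains Prop. 3) | $\sqrt n\ge k(s-k)^2\log4n$ | $n/(s-k)^2$ | $\log(4ks/\varepsilon)$ | $16$ |
| Prop. 5 | $n_c\ge(s_r^2/s_c)\log4n$ | $n/s_r^2$ | $\log(4s/\varepsilon)$ | $8$ |
| Prop. 6 | $\min(n_r,n_c)\ge s_cs_r^2\log8n$ | $n/(s_cs_r^2)$ | $\log(8s/\varepsilon)$ | $10$ |

Each hypothesis forces $n\ge3$, so $\log4n>2.4$. In the first two rows, $\log(2ks/\varepsilon)<\ell$ and $\log(6ks/\varepsilon)\le2\ell$.

- In the first row, $ks<R/2.4$. Our threshold is below $(16+32/2.4)R\ell<30R\ell$.
- In the second, $k(p-1)\le k\sqrt{2n}<0.6R$. Our threshold is below $12.8R\ell$.
- In the third, $n_r/s_c<R/2.4$. The second threshold of our Proposition 4 is below $(4+8/2.4)R\ell<8R\ell$.
- In the fourth, $\min(n_r,n_c)\ge3$, so $\log8n>4$ and $\max(n_r,n_c)<R/4$. Since $\ell>2$, the first threshold of our Proposition 4 is below $4R\ell+6R\ell=10R\ell$.

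## References

[1] R. M. Castro and E. Tánczos. Adaptive compressed sensing for support recovery of structured sparse sets. arXiv:1410.4593. Statement numbers refer to the arXiv text.

[2] R. M. Castro. Adaptive sensing performance lower bounds for sparse signal detection and support estimation. *Bernoulli* 20 (2014), 2217–2246.

[3] A. Krishnamurthy, J. Sharpnack and A. Singh. Recovering graph-structured activations using adaptive compressive measurements. arXiv:1305.0213.

[4] S. Balakrishnan, M. Kolar, A. Rinaldo and A. Singh. Recovering block-structured activations using compressive measurements. arXiv:1209.3431.

[5] A. Wald. Sequential tests of statistical hypotheses. *Ann. Math. Statist.* 16 (1945), 117–186.

[6] E. Tánczos and R. M. Castro. Adaptive sensing for estimation of structured sparse signals. arXiv:1311.7118.

[7] J. Haupt, R. M. Castro and R. Nowak. Distilled sensing: adaptive sampling for sparse detection and estimation. *IEEE Trans. Inform. Theory* 57 (2011), 6222–6235.

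[8] M. L. Malloy and R. Nowak. Sequential testing for sparse recovery. arXiv:1212.1801.

[9] E. Arias-Castro. Detecting a vector based on linear measurements. *Electron. J. Stat.* 6 (2012), 547–558.

[10] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
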